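\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\FO}{\mathrm{FO}^{2}}
\newcommand{\CT}{\mathrm{C}^{2}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\Or}{\mathord{<}}
\newcommand{\Eq}{\mathord{\sim}}

\begin{document}
\title{Finite Satisfiability of Two-Variable Logic with Successors, Orders,
Equivalences, and Transitive Relations: A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Finite Satisfiability of Two-Variable Logic: A Classification}
\institute{}
\maketitle

\begin{abstract}
For every choice of the numbers of successor relations, linear orders,
equivalences, and transitive relations, we determine whether finite
satisfiability of two-variable logic is decidable, both with and without
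counting quantifiers. Charge one unit for each order or equivalence, two
for each transitive relation, and a single unit for counting and all the
successors together. The problem is decidable exactly when the total is
at most two. Further unary and binary relations are unrestricted.
\end{abstract}

\section{Introduction}\label{sec:intro}

We classify the finite satisfiability problem of two-variable logic over
vocabularies with any number of successor relations, linear orders,
equivalences, and transitive relations. The boundary between decidability
and undecidability turns out to be a single inequality.

The two-variable fragment $\FO$ and its extension $\CT$ with counting
quantifiers are decidable~\cite{GKV,PHCounting}, but neither can say that
a relation is transitive or that it forms one path. Such properties are
therefore imposed on designated symbols, and the resulting logics have
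been examined one vocabulary at a time. On finite structures, $\FO$
remains decidable with two linear orders but not with
three~\cite{ZH,Kieronski}, with two equivalences but not with
three~\cite{KT,KO}, and with one transitive relation but not with
two~\cite{PHFinite,KT}.

Je\.z, Michaliszyn, and Witkowski~\cite{JMW} recently showed that
successors have no such limit: $\FO$ with any number of them has a
decidable finite satisfiability problem. Their theorem allows no other
designated relation. It raises the question of what successors can be
combined with, and more generally of where the boundary lies when the
four kinds of relation are mixed.

\paragraph{Our result.}
Consider a vocabulary with $n_S$ successors, $n_<$ linear orders,
$n_\sim$ equivalences, $n_T$ transitive relations, equality, and any
further unary and binary symbols. The designated relations are
interpreted independently on one finite domain. Put $\kappa=1$ if
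$n_S\geq1$ or counting quantifiers are allowed, and $\kappa=0$ otherwise.

\begin{theorem}\label{thm:main}
Finite satisfiability of two-variable logic over this vocabulary is
decidable if and only if
\[
\boxed{\ \kappa+n_<+n_\sim+2n_T\leq2.\ }
\]
In the decidable cases with $\kappa=1$, the number of successors may be
part of the input.
\end{theorem}

Thus the first successor costs as much as an order, while further
successors and counting cost nothing. Table~\ref{tab:cases} lists the
extremal cases. We prove two decidability results and give seven
reductions; the other entries are quoted.

On the positive side, $\CT$ is decidable on data words equipped with any
number of independent traversals. On the negative side, independence
matters. The logic $\FO$ is decidable with two orders and the successor
of one of them~\cite{ZH,BKS}, and on data words with the order, its
successor, and data equality~\cite{BDMSS}. Both become undecidable if
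that one successor belongs to an unrelated order. Finally, a transitive
relation cannot be combined with any other designated relation.

\begin{table}[t]
\centering
\caption{The extremal cases of Theorem~\ref{thm:main}. Here $S^*$ means
counting together with arbitrarily many successors, and $S$ means either
one successor or counting.}\label{tab:cases}
\begin{tabular}{@{}l@{\quad}l@{\qquad}l@{\quad}l@{}}
\toprule
\multicolumn{2}{@{}l}{Maximal decidable}&
\multicolumn{2}{@{}l}{Minimal undecidable}\\
\midrule
$S^*\Eq$ & Section~\ref{sec:equiv} &
 $S\Eq\Eq$, \ $S\Or\Eq$ & Section~\ref{sec:machines}\\
$S^*\Or$ & Section~\ref{sec:order} &
 $S\Or\Or$, \ $ST$ & Section~\ref{sec:post}\\
$\Or\Or$ & \cite{ZH} &
 $\Or\Or\Eq$, \ $\Or\Eq\Eq$, \ $\Or T$ & Section~\ref{sec:post}\\
$\Or\Eq$ & \cite{FKM} & $\Or\Or\Or$ & \cite{Kieronski}\\
$\Eq\Eq$ & \cite{KT} & $\Eq\Eq\Eq$ & \cite{KO}\\
$T$ & \cite{PHFinite} & $\Eq T$, \ $TT$ & \cite{KT}\\
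\bottomrule
\end{tabular}
\end{table}

\paragraph{The obstacle: edges are no longer interchangeable.}
The proof in~\cite{JMW} cuts the successor edges and sums, with signs,
over all ways of rejoining them. The sum has a closed form because any
two compatible half-edges may be joined. An equivalence destroys this
symmetry, since an edge may have to stay inside one of unboundedly many
classes. An order destroys it as well, since an edge may have to point
forwards. We must therefore rearrange individual edges, without creating
a cycle in any of the successors that they carry.

\paragraph{Proof strategy and technical contributions.}
After a reduction to matching local records, the argument has four parts.
\begin{enumerate}
\item \emph{An exchange that preserves all paths.} A given edge can trade
partners with some member of any large set of similar edges, at the price
of one more trade inside that set. Together with necklace splitting, this
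produces matchings of bounded treewidth.
\item \emph{One equivalence.} Exchanges give the graph of connections
between classes a bounded chromatic number, and the inside of each class
a bounded width. Decidability then follows from that of monadic
second-order logic (MSO) on bounded treewidth.
\item \emph{One order.} Pending edges are tokens in a vector addition
system, and exchanges remove the order constraints wherever a counter is
large. We decompose the system so that its counters can be pumped. A
lemma on graph lifts lets us splice the pumped material into all the
paths at once.
\item \emph{Undecidability.} The remaining vocabularies encode counter
machines or Post's correspondence problem, using only unary additional
predicates.
\end{enumerate}

\subsection{Related Work}\label{sec:related}

\paragraph{Successors.}
Two successors were treated by Manuel~\cite{Manuel} and
Figueira~\cite{Figueira}, and with counting by Charatonik and
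Witkowski~\cite{CW}. The closest work is~\cite{JMW}, from which we take
profiles, records, and realisations. Our proofs do not use its signed
counting, and do not recover its 2EXPSPACE bound. Michaliszyn and
Witkowski~\cite{MW} decide general satisfiability with arbitrarily many
successors.

\paragraph{Mixed vocabularies and counting.}
Pratt-Hartmann~\cite{PHEquivalence} decides $\CT$ with one equivalence
and no successors. Charatonik and Witkowski~\cite{CWOrder} decide finite
satisfiability of $\CT$ with one order and its own successor, using
multicounter automata. Manuel and Zeume~\cite{MZ} treat $\FO$ with one
order, its successor, a second successor, and unary predicates. Counting
is known to be undecidable with two equivalences~\cite{PHEquivalence},
two orders~\cite{CWOrder}, or transitivity~\cite{Tendera}. Our reductions
for $S\Eq\Eq$, $\Or\Eq\Eq$, and $\Or\Or\Eq$ have close relatives
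in~\cite{BDMSS,SZ}; we prove the exact forms that the classification
needs. The encodings by overlapping intervals are in the spirit of
Schwentick and Zeume~\cite{SZ}.

\paragraph{Methods.}
Our exchange is the double-bridge move for travelling salesman
tours~\cite{LK}, chosen to suit several tours simultaneously. Edge swaps
were used to repair reachability in~\cite{CW,KSVZ}, and the colouring in
Section~\ref{sec:profiles} goes back to~\cite{PHCounting}. Recursive
bisection of balanced words appears in work of Ho~\cite{Ho}.
Section~\ref{sec:order} follows the decomposition method of Mayr,
Kosaraju, and Lambert~\cite{Mayr,Kosaraju,Lambert}, with pumping in the
style of Karp and Miller~\cite{KarpMiller}.

\paragraph{Organisation.}
Sections~\ref{sec:prelim} and~\ref{sec:profiles} reduce the logic to a
matching problem, and Section~\ref{sec:exchange} develops the exchange.
Sections~\ref{sec:equiv} and~\ref{sec:order} prove decidability.
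Section~\ref{sec:undec} gives the reductions and completes the proof of
Theorem~\ref{thm:main}. The lemma on lifts is proved in
Appendix~\ref{app:lifts}.

\section{Preliminaries}\label{sec:prelim}

Structures are finite and nonempty, and vocabularies are relational, with
arities at most two. A \emph{successor} is a directed path through the
whole domain. We write $k=n_S$ and denote the successors by
$S_1,\ldots,S_k$. The sentence $\forall x\forall y\,(S_1(x,y)\to x<y)$
makes $S_1$ the successor of $<$, so our decidable cases include that
situation.

\paragraph{Normal form.}
By naming quantified subformulas with fresh unary predicates, innermost
first, we turn a $\CT$ sentence into
\[
\Phi=\forall x\forall y\,\alpha(x,y)\ \wedge\
\bigwedge_j\forall x\,
\bigl(P_j(x)\leftrightarrow\exists^{\geq c_j}y\,\beta_j(x,y)\bigr),
\]
with $\alpha$ and the $\beta_j$ quantifier-free. The models of the input
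are the reducts of the models of $\Phi$.

\paragraph{Types.}
A \emph{1-type} is a complete atomic description of an element, and a
\emph{2-type} is one of two distinct elements. We only consider types
that satisfy $\alpha$ under all substitutions and are consistent with the
meaning of the designated symbols. A 2-type of $(a,b)$ is \emph{quiet
at $a$} if it contains no successor edge and falsifies $\beta_j(a,b)$
whenever it falsifies $P_j(a)$. It is \emph{silent} if it is quiet at
both ends.

\paragraph{Three tools.}
We use the following known results.
\begin{itemize}
\item \emph{Necklace splitting}~\cite{AW}. If each of $t$ kinds of bead
occurs an even number of times in a string, the string can be cut in at
most $t$ places and the pieces divided into two parts, each with half of
the beads of every kind.
\item \emph{The Steinitz lemma}~\cite{GS}. Vectors in $\{-1,0,1\}^d$ with
sum zero can be ordered so that every partial sum lies in $[-d,d]^d$.
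\item \emph{MSO on bounded treewidth}~\cite{CE}. Given an MSO sentence
and a number $w$, it is decidable whether the sentence has a finite model
of treewidth at most $w$.
\end{itemize}

\section{From Models to Realisations}\label{sec:profiles}

Until Section~\ref{sec:undec}, there is one designated relation besides
the successors. It is an order or an equivalence, and we call it the
\emph{background}. The \emph{position} of $b$ relative to $a$ is the
restriction of the background to the ordered pair $(a,b)$. We separate
$\Phi$ into a first-order condition on the background and a matching
problem.

Put $\Delta=2k+\sum_jc_j$, and fix $2(\Delta+\Delta^2)+1$ colours. A
\emph{label} consists of a 1-type, a colour, and a set of colours called
its \emph{range}. A \emph{profile} consists of a label for its centre and
at most $\Delta$ \emph{entries}. An entry gives a target label and a
2-type between centre and target, and is declared to be a \emph{record}
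or a \emph{demand}. We require the following.
\begin{enumerate}
\item The counting conjuncts of $\Phi$ hold at the centre when $y$ ranges
over the centre and one separate element for each entry.
\item The range of the centre is the set of target colours, and omits the
colour of the centre. Different records have different target colours.
For each $i$, at most one record has an outgoing $S_i$ edge and at most
one has an incoming one.
\item The 2-type of a demand is quiet at its target, and the range of
that target omits the colour of the centre.
\end{enumerate}

Suppose each vertex of a background has a profile. A \emph{realisation}
partitions all records into pairs, called \emph{edges}. The two records
of an edge must name each other's centre labels and give opposite views
of one 2-type. The labels and the 2-type form the \emph{class} of the
edge; let $E$ be the finite set of classes. In each class we call the
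records of one side \emph{producers} and those of the other
\emph{consumers}. By the second requirement, a vertex has at most one
record of each class, and no realisation has loops or parallel edges. A
realisation is \emph{faithful} if the 2-type of each edge agrees with the
background, and \emph{cycle-free} if its edges form no $S_i$ cycle for
any $i$.

Let $n(a,\lambda,r)$ count the vertices other than $a$ with label
$\lambda$ and position $r$ relative to $a$. The following conditions form
a first-order sentence $\Psi$ about the background and the profiles. It
does not mention the realisation.
\begin{enumerate}
\item[(a)] For each $i$, exactly one vertex has no incoming $S_i$ edge in
its profile, and exactly one has no outgoing edge.
\item[(b)] The number of demands of $a$ with label $\lambda$ and position
$r$ is at most $n(a,\lambda,r)$.
\item[(c)] Suppose no silent 2-type agrees with the 1-types and relative
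position of two distinct vertices. Then they can be named $a,b$ so that,
for the label $\lambda$ and position $r$ of $b$, the vertex $a$ has
exactly $n(a,\lambda,r)$ entries with that label and position.
\end{enumerate}

\begin{lemma}[Reconstruction]\label{lem:reconstruction}
$\Phi$ has a finite model if and only if some background with profiles
satisfies $\Psi$ and has a faithful cycle-free realisation.
\end{lemma}

\begin{proof}
Take a model. For each $a$ and $j$, choose $c_j$ witnesses of
$\beta_j(a,y)$ if $P_j(a)$ holds, and all witnesses otherwise. Draw an arc
from $a$ to each chosen witness other than $a$, and to each neighbour of
$a$ in a successor. If there is no arc $a\to b$, the pair is quiet at
$a$. Outdegrees are at most $\Delta$. We can therefore colour the model
so that distinct ends of a directed path of length one or two have
different colours.

Give $a$ one entry for each arc $a\to b$: a record if also $b\to a$, and
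a demand otherwise. The colouring ensures that these are profiles. Pairs
of opposite arcs form a faithful cycle-free realisation, and (a) and (b)
hold. A pair as in (c) carries an arc, say $a\to b$. Any other $b'$ with
the same label and position is also joined to $a$ by an arc. That arc is
$a\to b'$, since $b'\to a\to b$ would contradict the colouring. This
proves (c).

Conversely, give each edge of the realisation its 2-type. By (b), assign
the demands of each vertex to distinct suitable vertices, and give these
pairs the demanded 2-types. If a demand of $a$ is assigned to $b$, then
the range of $b$ omits the colour of $a$, so no other entry concerns this
pair. By (c), every remaining pair can be given a silent 2-type. Each
pair at $a$ that does not come from an entry of $a$ is quiet at $a$, so
the counting conjuncts hold. By (a) and cycle-freeness, each $S_i$ is one
spanning path.
\qed
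\end{proof}

\section{Exchanging Edges}\label{sec:exchange}

Write an edge as $(p,c)$, with the producer first. To \emph{exchange} two
edges $(p,c)$ and $(p',c')$ of one class is to replace them by $(p,c')$
and $(p',c)$. This section uses only two facts: each $S_i$ is a disjoint
union of paths, and the edges of one class all carry $S_i$ in the same
direction or not at all. Put $\theta=(2k+3)^{2^k}$.

\begin{lemma}[Exchange]\label{lem:exchange}
In a cycle-free realisation, let $f$ be an edge and $A$ a set of at least
$\theta$ other edges of its class. There are distinct $g_1,g_2,g_3\in A$
such that exchanging $f$ with $g_2$, and $g_1$ with $g_3$, gives a
cycle-free realisation.
\end{lemma}

\begin{proof}
We may assume that each $S_i$ is a single path, by concatenating its
paths if necessary. Each successor carried by the class then orders
$A\cup\{f\}$. Applying the Erd\H os--Szekeres theorem at most $k$ times
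gives a sequence $h_1,\ldots,h_{2k+3}$ in $A$ that is monotone in all
these orders. In each order, $f$ lies between $h_{2j-1}$ and $h_{2j+1}$
for at most one $j\leq k+1$. Choose a $j$ for which this never happens,
and take $(g_1,g_2,g_3)=(h_{2j-1},h_{2j},h_{2j+1})$.

On each of the paths, the pairs $\{f,g_2\}$ and $\{g_1,g_3\}$ now
alternate. The four edges cut the path into segments $P_0,\ldots,P_4$,
and the exchanges rejoin these into the path $P_0P_3P_2P_1P_4$.
\qed
\end{proof}

A \emph{pool} is a set of edges of one class. To \emph{rematch} it is to
pair its records anew while keeping the realisation cycle-free. Its
\emph{imbalance} on a vertex set $X$ is the absolute difference between
the numbers of its producers and its consumers in $X$. An edge
\emph{leaves} $X$ if exactly one of its ends is in $X$.

\begin{lemma}[Small boundaries]\label{lem:laminar}
Let $\mathcal L$ be a family of vertex sets, any two of which are nested
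or disjoint. A pool whose imbalance is at most $d$ on every member of
$\mathcal L$ can be rematched so that at most $2\theta+d$ of its edges
leave each member.
\end{lemma}

\begin{proof}
Treat the sets $X$ in order of size. Suppose that, among the pool edges
leaving $X$, at least $\theta$ have their producer in $X$ and some edge
$f$ has its consumer in $X$. Lemma~\ref{lem:exchange} then creates a new
edge inside $X$. It changes only edges leaving $X$, so it destroys no edge
inside $X$ or inside a set treated earlier. When no such step is
possible, one of the two kinds of leaving edge has fewer than $\theta$
members, and the other has fewer than $\theta+d$.
\qed
\end{proof}

If the vertices are listed as a word, a \emph{cut} is a gap between
positions or an end of the word. The \emph{width} of a realisation is the
treewidth of the graph formed by its edges and the pairs of consecutive
positions.

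\begin{lemma}[Bounded width]\label{lem:width}
Suppose the edges of a cycle-free realisation on a word are divided into
at most $c$ pools and a set of frozen edges, with at most $b$ frozen edges
across each cut. The pools can be rematched so that the width is bounded
by a computable function of $b$, $c$, and $k$.
\end{lemma}

\begin{proof}
Put $t=2\cdot3^c$. We bisect the set of positions recursively. Each set
$X$ will be a union of at most $3t$ intervals, on which every pool has
imbalance at most $t$. This holds for the whole word. Stop when
$|X|\leq t$.

Otherwise, classify each vertex of $X$ by whether it begins an interval
of $X$, and by whether it has a producer, a consumer, or no record in each
pool. There are $t$ kinds. Set aside one vertex of each kind that occurs
an odd number of times, apply necklace splitting, and put these vertices
back in place. Both parts are nonempty, and each has half of every kind,
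up to an error of $1/2$. Each part therefore has imbalances at most
$t/2+t/2$ and at most $3t/2+t/2+t$ intervals.

Apply Lemma~\ref{lem:laminar} to every pool and this family of sets. Each
set is then left by at most $c(2\theta+t)+6t(b+1)$ edges of the graph.
Give each node of the recursion tree a bag containing the ends of the
edges that leave it or its children, and add $X$ itself at a leaf. This
is a tree decomposition of bounded width.
\qed
\end{proof}

\section{One Equivalence Relation}\label{sec:equiv}

Let the background be an equivalence, and call its equivalence classes
\emph{cells}. An edge class is \emph{internal} or \emph{external}
according to its 2-type. Faithfulness requires internal edges to stay in
one cell and external edges to join different cells. We first make the
second requirement depend on bounded information.

\begin{lemma}[Grouping]\label{lem:groups}
A faithful cycle-free realisation can be changed into another, on the same
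background and profiles, whose cells can be divided into at most
$32\theta|E|+1$ groups with no external edge inside a group.
\end{lemma}

\begin{proof}
Start with one group for each cell, and reduce the number of groups while
it exceeds the bound. Let $m_e$ be the number of edges of an external
class $e$. Fewer than $32\theta$ groups contain more than
$m_e/(16\theta)$ of its $2m_e$ records. Hence there are two groups that do
so for no $e$. Merge them into a group $G$, which contains at most
$m_e/(8\theta)$ records of each external class $e$.

Suppose an external edge $f$ of class $e$ lies inside $G$. Then
$m_e\geq8\theta$, so at least $4\theta$ edges of this class avoid $G$.
Each of them joins two different groups. Assign the groups at random to a
left and a right side. In expectation, a quarter of these edges have
their producer on the left and their consumer on the right. So there is a
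set $A$ of $\theta$ edges avoiding $G$ such that no group contains both a
producer and a consumer from $A$. Apply Lemma~\ref{lem:exchange} to $f$
and $A$. All four new edges join different groups. Repeat until no
external edge lies inside $G$.
\qed
\end{proof}

\begin{proposition}\label{prop:equiv}
Finite satisfiability of $\CT$ with one equivalence and arbitrarily many
successors is decidable.
\end{proposition}

\begin{proof}
Take a background satisfying $\Psi$ and a realisation as in
Lemma~\ref{lem:groups}. Within a cell, each internal class has equally
many producers and consumers. By the Steinitz lemma, the cell can be
listed so that all these imbalances are at most $|E|$ on every prefix.
Apply Lemma~\ref{lem:laminar} to the prefixes, with one pool for each
internal class in the cell. Now concatenate the lists of all cells. At
most $|E|(2\theta+|E|)$ internal edges cross any cut.

Freeze the internal edges. Form a pool for each choice of an external
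class, a group for the producer, and a group for the consumer. Rematching
these pools preserves faithfulness, so Lemma~\ref{lem:width} gives a
faithful cycle-free realisation of computably bounded width.

Mark the first position of each cell. The background is then
MSO-definable from the marks and the consecutive positions. Hence so are
$\Psi$, faithfulness, and cycle-freeness. The claim follows from
Lemma~\ref{lem:reconstruction} and the decidability of MSO on bounded
treewidth.
\qed
\end{proof}

\section{One Linear Order}\label{sec:order}

Let the background be an order. The vertices form a word of profiles, and
$\Psi$ defines a regular language. In each class, take the producer to be
the end that the 2-type places first. An edge is \emph{forward} if its
producer precedes its consumer, and \emph{backward} otherwise. A
\emph{solution} is an accepted word with a cycle-free realisation whose
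edges are all forward. We must decide whether a solution exists.

We now call the classes \emph{counters}. The \emph{value} of $e$ at a cut
is the number of its producers minus the number of its consumers to the
left. Equivalently, it is the number of forward $e$-edges minus the number
of backward $e$-edges across the cut.

\subsection{Large and bounded counters}

To move bounded counters into the finite control, we generalise the
alphabet. A \emph{letter} has at most one record, and a list of
\emph{wires} on each side. A wire carries one successor in one direction.
The \emph{ends} of a letter are its wires and the successor directions of
its record. The letter \emph{joins} incoming ends to outgoing ends of the
same successor, in pairs. An unjoined end begins or finishes a path. In a
word, adjacent wire lists agree, and the state of an automaton always
determines the current list. A realisation is cycle-free if its edges and
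the joins form no cycle. A letter is \emph{straight} if it joins no two
wires on the same side.

Spell each profile as a short word of straight letters, one for each
record. No edge joins two records of one profile, so this preserves the
problem. Accepted words have empty outer wire lists and at most $2k$
unjoined ends, and our transformations will keep these properties. In
particular, no unjoined end occurs on a closed walk of an accepting path.
Section~\ref{sec:exchange} applies unchanged, with letters as vertices.

\begin{lemma}[Large counters]\label{lem:large}
Suppose an accepted word has a cycle-free realisation in which, for every
$e$, each cut crossed by a backward $e$-edge has $e$-value at least
$\theta$. Then the word has a solution.
\end{lemma}

\begin{proof}
Let $f$ be a backward edge. At least $\theta$ forward edges of its class
cross the cut just after its consumer. Apply Lemma~\ref{lem:exchange} to
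$f$ and these edges. Three of the new edges are forward. The fourth has
the producer of $f$, and is either forward or crosses a proper subset of
the cuts crossed by $f$. The hypothesis is preserved, and the total length
of the backward edges decreases.
\qed
\end{proof}

An automaton \emph{uses} a counter if one of its letters has a record of
that class.

\begin{lemma}[Bounded counters]\label{lem:bounded}
From an automaton $G$, a counter $e$, and a bound $B$, one can compute an
automaton $G'$ whose closed walks have only straight letters and use only
counters of $G$ other than $e$. For any fixed words to the left and right,
a solution through $G'$ yields one through $G$, and a solution through $G$
in which $e$ stays at most $B$ within $G$ yields one through $G'$.
\end{lemma}

\begin{proof}
First represent each pending $e$-edge by a bundle of wires, allowing at
most $B$ bundles. The automaton begins by reading some consumers of $e$,
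each of which starts a bundle. It then simulates $G$. A producer of $e$ is
replaced by the start of a bundle, and a consumer by the end of a guessed
bundle. Finally, the remaining bundles end in new producers of $e$. This
only subdivides $e$-edges, so solutions correspond as required.

Next we make the letters straight. Store in the state which current wires
are connected by joins in the part already read. Also guess, and verify
step by step, which are connected in the part still to be read. Delete
transitions that close a cycle. The two pairings show which current wires
lie on a common maximal path of joins. Such a path has its ends on
opposite sides of the cut exactly when it contains an odd number of these
wires. Keep one wire for each path of this kind and drop all others. Every
path is thereby replaced by a monotone path with the same ends, and all
letters become straight. The two outer wire lists must stay as they were,
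so we connect them by one extra letter at each end. These two letters lie
on no closed walk.
\qed
\end{proof}

\subsection{Schemes and certificates}

A \emph{scheme} is a sequence of strongly connected automata over straight
letters, called \emph{components}. Each has an entry state and an exit
state. One arc, with an arbitrary letter, leads from each exit to the next
entry. At every entry and exit, each counter is either \emph{open} or
\emph{fixed} to a natural number. All counters are fixed to $0$ at the
first entry and the last exit. A \emph{solution of the scheme} is a
solution along a path through it that takes the fixed values.

An automaton with straight closed walks gives finitely many schemes, one
for each sequence of strongly connected components and connecting arcs.
We split automata in this way whenever we substitute one for a component.
Old fixed values are kept, and new boundaries are left open.

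Associate with a scheme a linear system over $\N$. Its unknowns are the
numbers of uses of the arcs inside components, and the open values. Its
equations express flow conservation from each entry to its exit, and the
effects of components and connecting arcs on the counters. The scheme is
\emph{saturated} if the system is solvable and every unknown is unbounded
on its solutions. This is decidable, and bounds on bounded unknowns are
computable, by Presburger arithmetic.

Fix a saturated scheme. By Dickson's lemma, its homogeneous system has a
solution $h$ that is positive on every unknown. A counter is fixed at both
ends or at neither end of a connecting arc. The same holds for a component
that does not use the counter.

Consider a word with a realisation, a set $U$ of counters, and a factor
none of whose cuts is crossed by a backward $U$-edge. We may regard the
$U$-edges there as wires, listed by counter and by the position of the
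producer. The \emph{$U$-diagram} of the factor consists of the values of
$U$ at its two ends and the partial pairing of its outer wires by paths of
joins. The diagram of a concatenation is determined by those of its parts.

For $U'\subsetneq U$, a \emph{rise} from $U$ to $U'$ is a triple of cuts
$t<t'<t''$ in a component such that
\begin{enumerate}
\item the states at $t$ and $t'$ agree, and every counter in
$U\setminus U'$ gains at least $\theta$ from $t$ to $t'$;
\item the factors $[t,t']$, $[t',t'']$, and $[t,t'']$ have the same
$U'$-diagram.
\end{enumerate}
We call $t'$ its \emph{site}, and call it a rise \emph{for} the counters
in $U\setminus U'$. A \emph{fall} is defined in the same way, reading from
right to left.

A \emph{certificate} is a path through the scheme, with the fixed values,
together with a cycle-free realisation that may have backward edges. In
each component it selects a \emph{middle cut}. Before that cut it selects
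rises, each starting no earlier than the previous one ends. They reduce
the set of counters used by the component and fixed at its entry, step by
step, to $\varnothing$. After the middle cut it selects falls in the
symmetric way, for the used counters fixed at the exit.

A counter is \emph{tight} from the entry up to the site of its rise, and
from the site of its fall up to the exit. A fixed counter that the
component does not use is tight throughout. We require that no backward
$e$-edge crosses a cut where $e$ is tight. The certificate is
\emph{$B$-bounded} if all tight values are at most $B$.

\begin{lemma}[Testing]\label{lem:test}
It is decidable whether a saturated scheme has a $B$-bounded certificate.
\end{lemma}

\begin{proof}
Freeze the $e$-edges that cross a cut where $e$ is tight. At most $2B$ of
them cross any one cut. Each other $e$-edge lies in a maximal interval of
cuts where $e$ is not tight, and at most one such interval begins in each
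component. Use one pool for each counter and interval. Rematching these
pools preserves the certificate, because its diagrams involve only frozen
edges. By Lemma~\ref{lem:width}, it suffices to look for certificates of
computably bounded width. Values at tight cuts are numbers of crossing
edges, at most $B$, and diagrams are given by reachability. Thus
$B$-bounded certificates are MSO-definable.
\qed
\end{proof}

\begin{lemma}[Finding rises]\label{lem:rises}
For a saturated scheme one can compute $B$ with the following property.
Every solution either extends to a $B$-bounded certificate, or has a
component whose factor splits into two parts, on each of which some
counter used by that component stays at most $B$.
\end{lemma}

\begin{proof}
Suppose the counters in $U\neq\varnothing$ are at most $v$ at some cut of
a component. Let $t_n$ be the first later cut at which their maximum is
$v+n$. We claim that there is a computable $n(v)$ such that, if
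$t_1,\ldots,t_{n(v)}$ exist, three of them form a rise from $U$.

Consider the states and $U$-values at $t_1,\ldots,t_n$, and the
$U'$-diagrams between these cuts for all $U'\subseteq U$. For each $n$
there are finitely many conceivable choices of these data. Any infinite
sequence of such data has a subsequence with a constant state, on which
each counter is constant or gains at least $\theta$ at every step. The
constant counters form a proper subset $U'$ of $U$. Only finitely many
$U'$-diagrams have these values, so Ramsey's theorem gives a rise. By
K\"onig's lemma $n(v)$ exists, and exhaustive search finds it.

Starting from the largest fixed value, iterate $v\mapsto v+n(v)$ a total
of $|E|$ times, taking the maximum over components and sets $U$. Let $B$ be
the result. In a solution, select rises in this way from the entry of each
component. Until the last rise ends, or up to the exit if the selection
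cannot be completed, some used counter stays at most $B$. Select falls
symmetrically. If both selections are completed and do not overlap, a
middle cut can be put between them. Otherwise the factor splits as
claimed.
\qed
\end{proof}

\subsection{From a certificate to a solution}

Repeating the rises makes the counters large, as Lemma~\ref{lem:large}
requires. The difficulty is to match the new records without creating
cycles. We use the following statement about graphs.

Let $\Gamma$ be a finite loopless multigraph on $V$ whose edges consist of
a perfect matching $H$ and a set of \emph{links}. A link from $a$ to $b$
has a \emph{shift} $d\in\Z$, which is $-d$ in the opposite direction, and
is determined by $(a,b,d)$. Let $\CC$ be a set of cycles of $\Gamma$ that
alternate between $H$ and links. An \emph{$N$-lift} has the vertex set
$V\times\Z_N\times\{1,2\}$. For each link $(a,b,d)$, each $0\leq j<N$, and
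each $\epsilon\in\{1,2\}$, it has an edge from $(a,j,\epsilon)$ to
$(b,j+d,\epsilon)$. This edge is \emph{marked} if $j+d\notin[0,N)$. For
each $ab\in H$, the lift has an arbitrary perfect matching between the
copies of $a$ and those of $b$.

\begin{lemma}[Lifts]\label{lem:lifts}
For every sufficiently large $N$, one can choose an $N$-lift and mark some
of its edges over $H$ so that every cycle lying over a member of $\CC$
contains exactly one marked edge.
\end{lemma}

The proof is in Appendix~\ref{app:lifts}.

\begin{lemma}[Pumping]\label{lem:pumping}
A saturated scheme with a certificate has a solution.
\end{lemma}

\begin{proof}
\emph{Step 1: choose the blocks.}
Each rise from $U$ to $U'$ gives a \emph{block}: its factor $[t,t']$, with
the $U'$-edges regarded as wires. Copies of this block can be inserted at
the site $t'$. Falls give blocks symmetrically. Replace these blocks by
powers. Choose the exponents to decrease so quickly towards the middle cut
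that the gain of a counter in its own rise exceeds its total loss in the
later rises of that component, and symmetrically for falls.

Multiply $h$ by a large integer. In each component, subtracting the arc
counts of these blocks from $h$ leaves a positive circulation. It is the
arc count of a closed walk from the state at the middle cut. This walk is
one more block. Its site is the middle cut, and none of its edges is
regarded as a wire.

The \emph{level} of $e$ between two sites is the total effect on $e$ of
the blocks with sites to the left, one copy of each. At entries and exits
it is zero for fixed counters, and is given by $h$ for open ones. Hence
the level is zero where $e$ is tight. If $h$ is large enough, it is
positive elsewhere.

Insert $2N$ copies of each block at its site. This gives a path through
the scheme with the fixed values. Each maximal interval where $e$ is not
tight runs from a rise for $e$ to a fall for $e$. Call this interval,
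together with the copies inserted in it and at both of its ends, a
\emph{stretch} of $e$. For large $N$, the value of $e$ is at least
$\theta$ throughout each stretch. On the copies at its ends, this holds
because the original factor has nonnegative values and each copy is
shifted up by at least $\theta$. Elsewhere the value is at least
$2N-O(1)$.

Call a record of a block \emph{free} if its edge has not been turned into
wires. Every free record lies in a stretch of its counter. As the level is
zero at both ends of a stretch, its free producers and consumers are
equally many. Choose a matching $H$ of the free records, in one copy of
each block, that respects classes and stretches.

\smallskip\noindent
\emph{Step 2: match the free records.}
For a block $z$, consider the two-sided periodic word $z^\infty$. A
\emph{junction} is a cut between two copies of $z$. A \emph{return} is a
path of joins from a junction to its next visit to the same junction. A
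middle block has no returns, since its letters are straight. For a rise,
the second condition in its definition shows that all powers of $z$ have
the same diagram as $[t,t']$ and $[t',t'']$. So for every return of
$z^\infty$, the certificate has a return between the same wires at the
site $t'$. It stays within $[t,t'']$ and meets no other site. The same
holds for falls. In particular, $z^\infty$ has no cycle of joins, since
the certificate would then have one.

Every maximal path of joins in $z^\infty$ either connects two free
records, or is periodic and infinite in both directions. Let $\Gamma$ have
the free records as vertices and $H$ as its matching. Add a link $(a,b,d)$
whenever a path connects $a$ in copy $0$ to $b$ in copy $d$. For each $i$,
the records carrying $S_i$ form disjoint alternating cycles in $\Gamma$.
Let $\CC$ be the set of all these cycles.

Take $N$ to be a large multiple of the periods of the infinite paths.
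Before inserting anything, close up two copies of each $z^N$ into
\emph{rings}, and match their free records as in Lemma~\ref{lem:lifts}.
We now have the paths of the certificate and, separately, the successor
cycles of the rings. A cycle through a free record has exactly one mark.

\smallskip\noindent
\emph{Step 3: insert the rings.}
A \emph{chain} is the sequence of wires in which one maximal path of
$z^\infty$ meets a given junction. Consecutive wires of a chain are
connected by returns, both at the closing junction of a ring and at the
site. A finite path has a chain of odd length exactly when its ends lie on
opposite sides of the junction, that is, when its lifted link is marked.
An infinite path has a chain of odd length. By the choice of $N$, it
becomes a cycle of the ring with just this one chain.

Cut a ring at its closing junction and insert it at its site. At every
wire, a path arriving in the word now continues in the ring, and
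conversely. Two paths that enter a chain, one in the word and one in the
ring, therefore change places at each of its wires. If the chain is even,
they come out as before and have only traded some returns. If it is odd,
they also trade their continuations, which splices the cycle into the path
of the word.

The traded returns contain no free records and meet no other site, so
later insertions are unaffected. The cut next to an inserted ring has the
same returns, and its odd chains lie on paths. It can thus serve as the
site for the second ring. After all insertions, the only remaining cycles
are those whose mark is an edge over $H$.

\smallskip\noindent
\emph{Step 4: splice the remaining cycles.}
Let $g$ be a marked edge over $H$, in a stretch of $e$. The counter $e$ is
tight and positive at the left end of the stretch, so some forward
$e$-edge $f$ crosses that cut. This edge is on no traded return, so all
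successors carried by $f$ run along paths. Exchange $f$ and $g$. This
splices every cycle through $g$ into a path, and the new edge across the
cut can play the role of $f$ next time. Each cycle has one mark, so it is
spliced exactly once, and the final realisation is cycle-free.

Turn the added wires back into edges; these are forward. Every backward
$e$-edge lies within a stretch of $e$, whether it comes from the
certificate, from the lift, or from Step~4. Lemma~\ref{lem:large} now
gives a solution.
\qed
\end{proof}

\subsection{The decision procedure}

\begin{proposition}\label{prop:order}
Finite satisfiability of $\CT$ with one linear order and arbitrarily many
successors is decidable.
\end{proposition}

\begin{proof}
Split the automaton for $\Psi$ into schemes. Discard a scheme if its linear
system is unsolvable, and otherwise apply the first possible rule.
\begin{enumerate}
\item If an open value is bounded, branch over its possible values and
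fix it.
\item If an arc can be used at most $c$ times, replace its component by at
most $c+1$ copies without that arc, connected by the arc.
\item Otherwise the scheme is saturated. Compute $B$ by
Lemma~\ref{lem:rises}, and accept if Lemma~\ref{lem:test} finds a
$B$-bounded certificate. If it finds none, branch over a component $G$, a
state $q$, and counters $e,e'$ used by $G$. Replace $G$ by a copy from its
entry to $q$, followed by a copy from $q$ to its exit. Apply
Lemma~\ref{lem:bounded} to $e$ in the first copy and to $e'$ in the
second.
\end{enumerate}
Acceptance is correct by Lemma~\ref{lem:pumping}. In every branching, the
scheme has a solution exactly when one of the new schemes does. For the
third rule, this follows from Lemmas~\ref{lem:bounded}
and~\ref{lem:rises}.

Rank a component by its numbers of used counters, arcs, and open values,
ordered lexicographically. Each rule replaces one component by finitely
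many of smaller rank. The multiset of ranks therefore decreases in a
well-founded order, and the finitely branching search terminates.
\qed
\end{proof}

\section{Undecidable Combinations}\label{sec:undec}

Unary predicates will assign \emph{roles} to elements. In $\FO$ we can say
that an equivalence class contains exactly one element of each role in a
list. We can also prescribe the relations between elements of given roles
that are equivalent or $S$-adjacent. In the reductions with a successor,
the intended models make $S$ a spanning path. The converse directions use
only that $S$ is a partial injection with exactly one element outside its
image. This is expressible in $\CT$, so counting can replace the successor
throughout.

\subsection{Counter machines}\label{sec:machines}

It is undecidable whether a two-counter machine, started with empty
counters, can halt with empty counters.

\paragraph{A successor and two equivalences.}
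Call the classes of ${\sim_1}\cap{\sim_2}$ \emph{rows}, and give each row
a parity bit and an instruction. Require elements of equal parity that are
equivalent in one relation to be equivalent in the other. The \emph{next}
row after an even row is the odd row in its $\sim_1$-class. The next row
after an odd row is the even row in its $\sim_2$-class. This is a
definable partial injection. Require an initial row with no previous row,
and a next row with a permitted instruction after each non-halting row. By
finiteness, the initial row leads to a halting row.

Some elements are \emph{units} of a counter. An increment row has exactly
one unit marked \emph{new}, and a decrement row exactly one marked
\emph{last}, of the counter concerned. There are no other marks. The
$S$-successor of a unit that is not last must be a unit of the same counter
in the next row that is not new. Symmetrically, a unit that is not new has
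a corresponding $S$-predecessor in the previous row. A zero-test row has no
unit of the tested counter. The units now count correctly, so a model
yields a halting run. Conversely, a run gives a model once the lifetimes
of the units and the other elements are concatenated into one path.

\paragraph{A successor, an order, and an equivalence.}
A \emph{backbone} is a single increasing segment of $S$. Let it spell a
halting sequence of instructions. For each counter, write an opening
bracket at the start, a closing bracket at the end, and a closing bracket
followed by an opening one at each zero test. Require each opening bracket
to be equivalent to exactly one closing bracket of its counter, which is
larger, and conversely. As the brackets alternate, equivalent brackets are
consecutive and delimit a \emph{phase} of that counter.

Every increment or decrement $x$ has a class $\{x,x_1,x_2\}$. The elements
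$x_1,x_2$ are covered by $S$-segments of the forms $(x_1,y_1)$ and
$(x_2,u,v,y_2)$, where $x$ is an increment and $y$ a decrement of the same
counter. Each form thus defines a bijection between increments and
decrements. For the first, require $x<x_1<y_1<y$. Then the counter is never
negative. For the second, require
\[
u<x_2<x,\qquad y<y_2<v,\qquad u\sim v,
\]
and that this class contains an opening bracket of the counter below $u$
and a closing bracket above $v$. Then $y$ occurs no later than the end of
the phase of $x$. So the counter is zero at the end of every phase, and
the backbone is a run.

Conversely, in a run, match each increment $x$ to a later decrement $y$ of
its phase. Put $u,x_2,x_1$ next to $x$ and $y_1,y_2,v$ next to $y$, and put
$u,v$ in the class of the brackets. Concatenate all segments into one
path.

\subsection{Post's correspondence problem}\label{sec:post}

Fix an instance with pairs $(u_j,v_j)$ of nonempty words. An
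\emph{occurrence} of pair $j$ in a linearly ordered set $D$ consists of an
upper and a lower row of points,
\[
a_1<a_1'<\cdots<a_l<a_l',\qquad b_1<b_1'<\cdots<b_m<b_m',
\]
where $l=|u_j|$ and $m=|v_j|$. Each point knows $j$ and its role, and hence
carries a letter. Consider a nonempty set of occurrences with two
properties.
\begin{enumerate}
\item[(L1)] They can be listed so that each upper row lies below the next
upper row, and each lower row below the next lower row.
\item[(L2)] Each interval $(a_i,a_i')$ contains a point of role $b$ with
the same letter, and each interval $(b_i,b_i')$ contains a point of role
$a'$ with the same letter.
\end{enumerate}
The upper and lower words are then subsequences of each other, so the list
solves the instance. Conversely, a solution gives the \emph{standard
arrangement}, in which each letter of the common word occupies four
consecutive points $a<b<a'<b'$.

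\paragraph{A successor with two orders, or with a transitive relation.}
We use four disjoint linearly ordered sets $D,C_1,C_2,C_3$, arranged in a
cycle. Between neighbouring sets we need a relation $\lhd$ such that
$x\lhd y\lhd x'$ implies $x<x'$ for $x,x'$ in the same set.

With two orders, require them to agree on each set. Let $\lhd$ be $<_1$
between $D$ and $C_1$ and between $C_2$ and $C_3$, and $<_2$ on the other
two pairs. With a transitive relation $T$, require it to be a strict linear
order on each set. For $x\in D\cup C_2$ and $y\in C_1\cup C_3$, let
$x\lhd y$ mean $T(x,y)$, and let $y\lhd x$ mean $\neg T(x,y)$. In both
cases the implication holds. Moreover, any four interleavings of the
neighbouring sets can be realised simultaneously.

Let $S$ run through complete occurrences, each in the order
\[
a_1\,p_1\,a_1'\cdots a_l\,p_l\,a_l'\ \ c_1\,c_2\,c_3\ \
b_1\,q_1\,b_1'\cdots b_m\,q_m\,b_m'\ \ c_3'\,c_2'\,c_1',
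\]
with $c_i,c_i'\in C_i$. Require $<$ on steps within $D$ and $\lhd$ on steps
between neighbouring sets, including the step from $c_1'$ to the next
occurrence. With two orders, require $a_i<_1p_i<_2a_i'$ and a point $b$ with
the same letter such that $p_i<_1b<_2p_i$. With $T$, require $T(a_i,p_i)$,
$T(p_i,a_i')$, and a point $b$ with the same letter that is incomparable
with $p_i$. In either case $a_i<b<a_i'$. Treat $q_i$ in the same way. The
rows now increase, and (L2) holds.

From $b_1<b_m'$ we obtain in turn $c_3<c_3'$, $c_2<c_2'$, and $c_1<c_1'$.
Hence $a_l'$ lies below the next upper row. Since that row increases, the
same argument in the other direction puts $c_1',c_2',c_3'$ below the next
$c_1,c_2,c_3$, and $b_m'$ below the next lower row. This excludes cycles of
$S$ and proves (L1).

For the converse, take the standard arrangement. Interleave $c_1,c_1'$ just
after $a_l'$, put $c_2,c_2'$ between $c_1,c_1'$ and $c_3,c_3'$ between
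$c_2,c_2'$, and let $c_3,c_3'$ enclose the lower row. With two orders, put
$p_i$ just after $a_i$ in $<_1$ and just before $a_i'$ in $<_2$. With $T$,
give $p_i$ only the relations that transitivity forces. Place $q_i$
likewise.

\paragraph{Two orders and an equivalence.}
Each equivalence class is an occurrence, with points $p_i,q_i$ enforcing
(L2) as above, and three more points $c,c',r$. The orders agree on $D$ and
on the set $C$ of all points $c,c'$. Within a class require
\[
r<_1c<_1a_1,\quad a_l'<_1c',\qquad c<_2b_1,\quad b_m'<_2c'<_2r.
\]
Require every $d\in C$ with $r<_1d<_2r$ to be equivalent to $r$. The
intervals $[c,c']$ of $C$ are then pairwise disjoint, which gives (L1). For
the converse, take the standard arrangement. Put $c,c'$ immediately around
the upper row in $<_1$ and around the lower row in $<_2$. Put $r$ just
before $c$ in $<_1$ and just after $c'$ in $<_2$.

\paragraph{An order and two equivalences.}
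Each $\sim_1$-class is an occurrence, with further points $g<g'$ enclosing
its upper row and $h<h'$ enclosing its lower row. Within it require
$a_i\sim_2a_i'$, $b_i\sim_2b_i'$, $g\sim_2h$, and $g'\sim_2h'$. A
$\sim_2$-class containing a point of a row must consist of four points
$a<b<a'<b'$ with one letter. This gives (L2). Any other $\sim_2$-class is of
the form $\{g',h',g,h\}$ with $g'<g$ and $h'<h$, or $\{g,h\}$, or
$\{g',h'\}$. There is exactly one class $\{g,h\}$. The classes of the first
form link the occurrences injectively and without cycles, hence into one
list satisfying (L1). The standard arrangement extends to a model.

\paragraph{An order and a transitive relation.}
Make $T$ reflexive, and call the classes of $T(x,y)\wedge T(y,x)$
\emph{nodes}. Require $T$ to be total on each of four sets of nodes
$X,Y_1,Y_2,Y_3$. Every node carries a letter. We want $X$ to spell
$u_{j_1}v_{j_1}u_{j_2}v_{j_2}\cdots$, with each node labelled by its pair
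and its place in $u_jv_j$. This is a condition on the first node, the last
node, and consecutive nodes.

To express the last part, give each node $x$ of $X$ a parity bit and points
$d(x)<d'(x)$. For $x$ before $y$, require $d(x)<d(y)$, and also $d'(x)<d(y)$
if their parities agree. Require each $x$ other than the last to have a
later node $y$ with a permitted label and $d(y)<d'(x)$. All nodes after $x$
up to $y$ then differ from $x$ in parity. So parities alternate, and $y$
immediately follows $x$.

Next we force two sequences $P,Q$ of nodes to spell the same word. Give the
nodes of $P$ new points $a<a'$, and those of $Q$ new points $b<b'$. In each
sequence, require these intervals to be disjoint and ordered as the nodes
are. Require that
\begin{itemize}
\item $a'<b$ implies $T(a',b)$;
\item each $a$ has a point $b$ with the same letter, $a<b$, and
$\neg T(a,b)$;
\item each $b'$ has a point $a'$ with the same letter, $a'<b'$, and
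$\neg T(a',b')$.
\end{itemize}
Since $T$ depends only on nodes, these conditions imply (L2), and the words
are equal. If the words are equal, the conditions hold in the standard
arrangement when $T$ relates node $i$ of $P$ to node $j$ of $Q$ exactly for
$i<j$.

Apply this comparison to $(X_u,Y_1)$, $(Y_2,Y_1)$, $(Y_2,Y_3)$, and
$(X_v,Y_3)$, where $X_u$ and $X_v$ consist of the upper and lower letters
of $X$. A model then yields a solution. For the converse, give each
comparison, and the points $d,d'$, a separate segment of the order. Between
different sets, $T$ only leads from $X\cup Y_2$ to $Y_1\cup Y_3$.
Transitivity therefore causes no interference between the comparisons.

\paragraph{Proof of Theorem~\ref{thm:main}.}
If $\kappa+n_<+n_\sim+2n_T\leq2$, the logic is contained in one from the
left half of Table~\ref{tab:cases}. These are decidable by
Propositions~\ref{prop:equiv} and~\ref{prop:order} and the cited results.
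Otherwise it contains one from the right half. These are undecidable by
this section and the cited results.
\qed

\section{Conclusion}\label{sec:conclusion}

For successors, linear orders, equivalences, and transitive relations, one
inequality determines whether finite satisfiability of two-variable logic
is decidable. The number of successors never matters beyond the first, and
one successor has the same effect on decidability as counting quantifiers.
The reason on the positive side is Lemma~\ref{lem:exchange}: a single local
move preserves any number of overlapping paths.

The theorem concerns decidability only, and we have not tried to optimise
the algorithms. With an order and counting, the problem is at least as hard
as reachability in vector addition systems~\cite{CWOrder}. With an
equivalence, we do not know whether the NEXPTIME bound
of~\cite{PHEquivalence} survives the addition of successors. Our arguments
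also use finiteness throughout, and leave open the corresponding
classification over arbitrary structures.

\appendix
\section{Construction of the Lifts}\label{app:lifts}

We prove Lemma~\ref{lem:lifts}. We first give each marked link its own
cycles and build a supply of switches. A greedy completion then leaves
boundedly many unmarked cycles, which the switches repair. The second copy
of $V\times\Z_N$ is used only at the end, to dispose of spare switches.

Put $c=|\CC|$ and $K=c^2|H|+c$, and orient each cycle in $\CC$. Start with
$V\times\Z_N$ and all lifted links, and add edges over $H$ one at a time. At
every stage, the edges over a cycle $C\in\CC$ form disjoint directed paths
and cycles, which we call \emph{$C$-paths} and \emph{$C$-cycles}. The ends
of a $C$-path are unmatched vertices.

\paragraph{Joining two ends.}
Suppose the number of edges added so far is bounded independently of $N$.
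We can connect the last vertex of a $C$-path to the first vertex of the same
or another $C$-path as follows. Add a route that follows $C$ for at least
one full turn and at most two. For its links, use lifts whose coordinates in
$\Z_N$ are far from $0$, from the two given ends, from all matched vertices,
and from each other. Here far means more than twice the largest absolute
shift. This is possible for large $N$.

A $C'$-path with $C'\neq C$ cannot follow the whole route, since $C'$ does
not contain $C$. Where it leaves the route, it takes a different link. A
link is determined by its ends and its shift, so this one leads to an
unmatched vertex. It is also unmarked. Thus the route closes no other cycle,
and it merges no other paths that contain marks or earlier edges over $H$.

\paragraph{Private cycles and switches.}
For each marked link and each $C$ through it, close its $C$-path on itself
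in this way. Every resulting cycle has exactly one mark.

Next choose an edge $h_C\in H$ on each $C\in\CC$. A \emph{$C$-switch}
consists of two new lifts $f,f'$ of $h_C$, with their four ends placed far
from each other and from everything used so far. Join the two $C$-paths
through $f$ and $f'$ into one cycle. For every other $C'$ through $h_C$,
close the $C'$-paths through $f$ and $f'$ into two separate cycles. Build $K$
switches for each $C$. The number of added edges is still independent of
$N$, and there are no cycles other than those just described.

\paragraph{Greedy completion.}
An unmatched vertex is an end of at most $c$ paths, so at most $c$ choices of
partner would close a cycle. We can therefore add edges without closing
cycles until at most $c$ lifts of each edge of $H$ are missing. Add these
arbitrarily. This creates at most $c^2|H|$ further cycles. They contain
neither marks nor switch edges, and we call them \emph{bare}. From now on,
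every cycle is bare, or has exactly one mark and meets no unused switch, or
has no mark and meets exactly one unused switch.

\paragraph{Repairing the bare cycles.}
Take a bare $C$-cycle and a lift $g$ of $h_C$ on it. Fewer than $c$ other
cycles pass through $g$, while at least $c$ of the $C$-switches are unused.
Choose an unused $C$-switch $f,f'$ none of whose cycles contains $g$.
Exchange $g$ with $f$, and mark $f'$.

The bare cycle merges with the $C$-cycle of the switch, and now has the
single mark $f'$. For each other $C'$ through $h_C$, the cycle through $f$ is
absorbed into the cycle through $g$, adding no mark and no unused switch. The
$C'$-cycle through $f'$ has the single mark $f'$. So there is one bare cycle
fewer. Repeat until none is left.

\paragraph{Disposing of the spare switches.}
Take two disjoint copies of the graph obtained so far. For each unused
$C$-switch $f,f'$, exchange the two copies of $f$, and then the two copies of
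$f'$. The first exchange merges the two $C$-cycles and the second splits them
again. Each resulting $C$-cycle contains one new edge from each exchange. Mark
the edge from the first exchange on one of these cycles, and the edge from the
second exchange on the other.

For every other $C'$ through $h_C$, the two cycles through the copies of $f$
have merged into one. It contains both new edges of the first exchange, and
hence exactly one mark. The same holds for $f'$. Every cycle over $\CC$ now
has exactly one marked edge, which proves Lemma~\ref{lem:lifts}.
\qed

\end{document}
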